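# The factorial is optimal for Rabin games

Claude

*Autonomous unpublished manuscript*

## Abstract

Casares, Pilipczuk, Pilipczuk, Souza and Thejaswini showed that, under the Exponential Time Hypothesis (ETH), Rabin games with $n$ vertices and $k$ pairs cannot be solved in time $2^{o(k\log k)}n^{O(1)}$. This leaves the constant in the exponent open, and refutations of ETH have since been announced.

We show that $k$ Rabin pairs can encode the satisfiability of an arbitrary circuit with $\lfloor\log_2 k!\rfloor$ inputs. The lower bound therefore holds under $\mathrm{FPT}\ne\mathrm{W[P]}$. Moreover, time $k!^{1-\varepsilon}n^{O(1)}$ is impossible unless exhaustive search for general circuit satisfiability can be beaten by an exponential factor. This matches the known $k!^{1+o(1)}$ upper bound.

For monotone circuits we need no hypothesis: size $k!(1+\varepsilon)^kn^{O(1)}$ suffices, and size $k!(1-\varepsilon)^kn^{O(1)}$ does not. The method applies to every Muller condition and gives the optimal exponents for Muller games and multidimensional parity games.

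## 1. Introduction

### Previous results

Majumdar, Sağlam and Thejaswini [MST] solve Rabin games with $n$ vertices, $m$ edges and $k$ pairs in time $\tilde O(mn\,k!^{1+o(1)})$. They raise the question of improving the exponent of $k!$. Hausmann, Jurdziński and Piterman [HJP] obtain the same factorial dependence for Streett and Emerson–Lei games. The factorial can be avoided at the price of time exponential in $n$ [LKX].

The best known lower bound excludes time $2^{o(k\log k)}n^{O(1)}$. It follows under ETH from Calude et al. [CJKLS], and it is the main theorem of [CPPST], which gives a simple reduction from $k\times k$ Clique. Two refutations of ETH were announced in October 2026; see [MIT, Mol]. Nothing below depends on them.

The reduction of [CPPST] still applies under Szeider's $k\times k$ Clique Hypothesis, which implies $\mathrm{FPT}\ne\mathrm{W[1]}$ (see [Mol]). Under $\mathrm{FPT}\ne\mathrm{W[1]}$, the conference version of [CJKLS] excludes time $2^{O(k)}n^{O(1)}$ for Muller games, and Molter [Mol] recovers $2^{o(k\log k)}$ lower bounds for permutation problems. We therefore regard the bound for Rabin games under $\mathrm{FPT}\neq\mathrm{W[1]}$ as essentially known.

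None of these results determines the exponent of $k!$. For example, [CPPST] spends $2k+1$ pairs on a search space of size $k^k$, so that reduction cannot establish an exponent above $1/2$.

### New results

Logarithms are to base 2, and $0<\varepsilon<1$ throughout. *Circuit SAT* is satisfiability of Boolean circuits with $N$ inputs and size $s\ge N$.

*Circuit-SETH* states that for no $\varepsilon$ can Circuit SAT be solved in time $2^{(1-\varepsilon)N}s^{O(1)}$. It is implied by the same statement for CNFs of unbounded width, which the ETH refutations leave open [MIT].

A *hub game* is a game whose initial vertex lies on every cycle. The games constructed in [CPPST] are hub games. As in that paper, the players are Steven and Audrey.

**Theorem 1.** Given $k\ge2$ and a circuit of size $s$ with $N\le\log k!$ inputs, one can construct in time $(s+k)^{O(1)}$ a Rabin hub game with $k$ pairs and $O(s)+k^{O(1)}$ vertices, which Steven wins if and only if the circuit is satisfiable. Consequently:

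- **(a)** If Rabin games can be solved in time $2^{o(k\log k)}n^{O(1)}$, then $\mathrm{FPT}=\mathrm{W[P]}$.
- **(b)** If they can be solved in time $k!^{1-\varepsilon}n^{O(1)}$ for some $\varepsilon$, then Circuit-SETH fails.
- **(c)** If they can be solved in time $(k!/k^{\omega(1)})\,n^{O(1)}$, then $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$.

For Rabin hub games, (a) and (b) are equivalences.

ETH implies $\mathrm{FPT}\ne\mathrm{W[1]}$, which implies $\mathrm{FPT}\ne\mathrm{W[P]}$. Thus (a) strengthens the main theorem of [CPPST], and on hub games its hypothesis is the weakest possible. Part (b) shows that the exponent in [MST] is optimal under Circuit-SETH.

Our second theorem is unconditional. Fix a winning condition $\mathcal F$ and $n$ vertices, together with their owners, their colours and the initial vertex. For every ordered pair $(u,v)$ take a variable $e_{uv}$. It equals 1 if $u$ is Steven's and the edge $uv$ is present, or if $u$ is Audrey's and the edge is absent. "Steven wins" is a monotone function of these variables. Let $M(\mathcal F,n)$ be the number of binary $\wedge,\vee$ gates needed to compute it, maximised over the fixed data. Let $\mathcal R_k$ be the Rabin condition with $k$ pairs.

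**Theorem 2.**

- **(a)** $M(\mathcal R_k,n)\le k!\,(1+\varepsilon)^k\,n^{O_\varepsilon(1)}$ for every $\varepsilon$ and all $n\geq 2$.
- **(b)** For all large $k$ there is $n=2^{O(\sqrt{k\log k})}$ with $M(\mathcal R_k,n)\ge k!/2^{O(\sqrt k\log^{3/2}k)}$. In particular, no upper bound of the form $k!\,(1-\varepsilon)^kn^{O(1)}$ holds.
- **(c)** For every $\varepsilon$ and all large $k$ there is $n=k^{O(1/\varepsilon)}$ with $M(\mathcal R_k,n)\ge k!^{1-\varepsilon}$.

Both theorems extend to arbitrary Muller conditions. Let $L$ and $h$ be the number of leaves and the height of the Zielonka tree of $\mathcal F$. Let $\mu$ be the memory number of Dziembowski, Jurdziński and Walukiewicz [DJW]. These quantities and the Zielonka DAG are defined in Section 2. After exchanging the players if necessary, $\sqrt L\le\mu\le L$.

**Theorem 3.**

- **(a)** For every $\mathcal F$, every $\varepsilon$ and all $n\geq 2$, we have $M(\mathcal F,n)\le L(1+\varepsilon)^hn^{O_\varepsilon(1)}$. Given the Zielonka DAG, the games can be solved in this time multiplied by a polynomial in the number of colours.
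- **(b)** Let $\mathcal F_1,\mathcal F_2,\dots$ be conditions whose memory numbers satisfy $\mu_j\to\infty$ and $\log\mu_{j+1}\sim\log\mu_j$. Suppose the first $j$ Zielonka DAGs can be computed in time $\mu_j^{o(1)}$. Then games with these conditions have:
  - no algorithm with running time $\mu_j^{o(1)}n^{O(1)}$, unless $\mathrm{FPT}=\mathrm{W[P]}$;
  - no algorithm with running time $\mu_j^{1-\varepsilon}n^{O(1)}$, unless Circuit-SETH fails;
  - no monotone circuits of size $\mu_j^{1-\varepsilon}n^{O(1)}$.

**Corollary 4.** Each class below has algorithms and monotone circuits of cost $T^{1+\varepsilon}n^{O_\varepsilon(1)}$, and satisfies the three lower bounds of Theorem 3(b) with $T$ in place of $\mu_j$.

| Class | $T$ |
|---|---|
| Rabin or Streett games with $k$ pairs | $k!$ |
| Muller games with $k$ colours | $k!$ |
| $d$-dimensional parity games with priorities $1,\dots,2p+1$, where $d\ge2$, $p\ge1$, and one of $d,p$ is fixed | $(dp)!/p!^{\,d}$ |

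The new results are the lower bounds and the equivalences. The upper bounds adapt known algorithms; we prove them because we need a version without negations.

From [CPPST] we take the idea of representing a comparison in a linear order by a vertex that is good for one pair and bad for another. The negation of a comparison is again a comparison, so an arena can evaluate an arbitrary circuit on a permutation. In particular, it can compute the rank of the permutation and use all of its bits. Lemma 5 makes this precise for every Muller condition.

## 2. Preliminaries

**Games.** A game is played on a finite directed graph with vertex set $V$ and an initial vertex. Each vertex belongs to Steven or Audrey, and its owner moves the token along an edge. Each vertex carries a subset of a finite set $\Gamma$ of colours.

A *Muller condition* is a family $\mathcal F\subseteq2^\Gamma$ other than $\emptyset$ and $2^\Gamma$. A set of colours *favours* Steven if it belongs to $\mathcal F$, and favours Audrey otherwise. An infinite play is won by the player favoured by the set of colours seen infinitely often. These games are determined.

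A player who cannot move loses. This is only a convenience, since a dead end can be replaced by a suitably coloured loop.

The Rabin condition has colours $g_1,b_1,\dots,g_k,b_k$, and
$$\mathcal R_k=\{C:\ g_i\in C\text{ and }b_i\notin C\text{ for some }i\}.$$
The Streett condition is its complement.

**Zielonka trees** [Zie, DJW]. The root of the Zielonka tree of $\mathcal F$ is labelled $\Gamma$. The children of a node $v$ with label $C_v$ are labelled by the maximal subsets of $C_v$ that favour the other player. Hence a subset of $C_v$ that lies in no child's label favours the same player as $C_v$. Merging nodes with equal labels gives the *Zielonka DAG*. We write $\Delta$ for its number of nodes plus edges.

Call an inner node an *$\wedge$-node* if its label is in $\mathcal F$, and an *$\vee$-node* otherwise. Define $\mu$ to be 1 at a leaf, the sum over the children at an $\vee$-node, and the maximum over the children at an $\wedge$-node. The memory number $\mu(\mathcal F)$ is the value at the root.

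Exchanging the players replaces $\mathcal F$ by its complement $\overline{\mathcal F}$, which swaps sums and maxima. Induction on the tree gives $\mu(\mathcal F)\le L\le\mu(\mathcal F)\mu(\overline{\mathcal F})$.

A *branch* $\beta=(C_0\supset\dots\supset C_t)$ is the sequence of labels on a path from the root to a leaf. For $X\subseteq\Gamma$, put $\beta(X)=1$ if the last $C_i$ containing $X$ is in $\mathcal F$, and $\beta(X)=0$ otherwise.

**The Rabin tree.** In $\mathcal R_k$, a nonempty label consisting of complete pairs is an $\vee$-node. Each of its children removes one $b_i$. That child has a single child, which removes $g_i$. So branches correspond to linear orders $\pi$ of $\{1,\dots,k\}$, and $L=\mu=k!$ and $h=2k$.

We have $\pi(X)=1$ exactly when $X$ is nonempty and its first colour to be removed is some $g_i$. In particular, for $i\ne j$,
$$\pi(\{g_i,b_j\})=1\iff i\text{ precedes }j\text{ in }\pi.\tag{1}$$

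**Parameterized complexity.** The statement $\mathrm{FPT}=\mathrm{W[P]}$ means that one algorithm decides, in time $f(\kappa)s^{O(1)}$, whether a circuit of size $s$ has a satisfying assignment with exactly $\kappa$ ones. We allow arbitrary $f$. If $f$ must be computable, the same proofs apply with all limits and little-$o$ bounds read effectively, as in [FG, Mol].

## 3. Hub games evaluate the Zielonka tree

A play of a hub game splits into *rounds*. A round starts at the initial vertex and ends on returning to it or at a dead end. Every round is finite.

For a branch $\beta$, the *$\beta$-round* is the following finite game. One round is played. A dead end loses for its owner. If the round returns to the initial vertex having seen the colour set $X$, then Steven wins exactly when $\beta(X)=1$.

**Lemma 5.** Let $G$ be a hub game with condition $\mathcal F$. Give the leaf of each branch $\beta$ the value 1 if Steven wins the $\beta$-round, and 0 otherwise. Evaluate the Zielonka tree as an $\wedge/\vee$ formula. Then Steven wins $G$ if and only if the root has value 1.

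*Proof.* Say that the value 1 names Steven and the value 0 names Audrey. Let $v$ be a node, and let $C_0,\dots,C_t=C_v$ be the labels on the path to it. Define $H_v$ to be $G$ with one extra rule: when a completed round has colour set $X\not\subseteq C_v$, the play stops, and the winner is the player favoured by the last $C_i$ containing $X$.

At the root, $H_v=G$. We prove, from the leaves upwards, that the player named by the value of $v$ wins $H_v$.

Let $v$ be the leaf of $\beta$, and let $P$ be the winner of the $\beta$-round. Let $P$ use a winning strategy for the $\beta$-round in every round. Then $P$ wins every finite play of $H_v$. In an infinite play, every round has $X\subseteq C_v$ and is won by $P$, so $C_v$ favours $P$. Since $v$ is a leaf, all subsets of $C_v$ favour $P$. Hence $P$ wins that play too.

Now let $v$ be an inner node. Let $P$ be the player favoured by $C_v$, and let $Q$ be the opponent. The value of $v$ names $P$ exactly when the values of all its children do.

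For a child $w$, call a completed round an *exit from $w$* if its colour set is contained in $C_v$ but not in $C_w$. The only difference between $H_w$ and $H_v$ is that an exit from $w$ stops $H_w$ with a win for $P$.

If $Q$ wins some $H_w$, then the winning strategy never allows an exit from $w$. It therefore also wins $H_v$.

If $P$ wins every $H_w$, then $P$ goes through the children cyclically. For the current child $w$, the player follows the winning strategy for $H_w$ until an exit from $w$ occurs, and then starts afresh with the next child. If there are finitely many switches, the final part of the play is a play of some $H_w$ won by $P$. If there are infinitely many, the set of colours seen infinitely often lies in $C_v$ and in no child's label, so it favours $P$. In both cases $P$ wins $H_v$. ∎

## 4. Encoding circuits

Let $\Psi$ be a monotone circuit, of arbitrary fan-in, with inputs $z_X$ for some sets $X\subseteq\Gamma$ and further inputs $x_1,x_2,\dots$. For each value of $x$, define a game $G(\Psi,x)$ as follows.

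- The vertices are the gates, the inputs and the two constants. The initial vertex is the output gate.
- Steven owns the $\vee$-gates and Audrey owns the $\wedge$-gates. Each gate has an edge to each of its arguments.
- The constant 1 is a dead end of Audrey, and the constant 0 is a dead end of Steven.
- The input $x_i$ belongs to Steven. It has an edge to the constant 1 if $x_i=1$, and no edge otherwise.
- The input $z_X$ belongs to Steven, carries the colour set $X$, and has a single edge, to the initial vertex. No other vertex carries a colour.

This is a hub game, and a round is the usual evaluation game for $\Psi$. Thus Steven wins the $\beta$-round exactly when $\Psi$ is true under the assignment $z_X=\beta(X)$. Denote this truth value by $\Psi(\beta,x)$.

Call a circuit $\Phi(y,x)$ over $\wedge,\vee,\neg$ *positive in $x$* if no path leads from an input $x_i$ to a negation gate.

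We use the standard dual-rail simulation. Suppose that both $y_i$ and $\neg y_i$ are available for every $i$. For each gate that does not depend on $x$, compute both its value and its negation by De Morgan's laws. This removes all negation gates from a circuit that is positive in $x$, and at most doubles its size.

**Proposition 6.** Let $\Phi(y,x)$ have size $s$ and be positive in $x$, where $y\in\{0,1\}^N$ and $1\le N\le\log\mu(\mathcal F)$. There is a monotone circuit $\Psi$ such that, for every $x$,
$$\text{Steven wins }G(\Psi,x)\iff\exists y\ \Phi(y,x)=1.$$
The game has $O(s+N\Delta)$ vertices and is computable in polynomial time from $\Phi$ and the Zielonka DAG. For $\mathcal F=\mathcal R_k$, one can instead achieve $O(s)+k^{O(1)}$ vertices and time $(s+k)^{O(1)}$.

*Proof for $\mathcal R_k$.* Write $z_{ij}$ for $z_{\{g_i,b_j\}}$. By (1), on the branch $\pi$ the input $z_{ij}$ says that $i$ precedes $j$, and $z_{ji}$ is its negation. The map
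$$\operatorname{rank}(\pi)=\sum_{i=1}^k(i-1)!\cdot\bigl|\{j<i:\ j\text{ precedes }i\text{ in }\pi\}\bigr|$$
is a bijection from linear orders to $\{0,\dots,k!-1\}$. A circuit of size $k^{O(1)}$ computes its bits from the comparisons.

Let $y(\pi)$ consist of the $N$ lowest bits of the rank. Since $2^N\le k!$, every $y\in\{0,1\}^N$ occurs. Dual-rail simulation gives a monotone circuit $\Psi$ with $\Psi(\pi,x)=\Phi(y(\pi),x)$ for all $\pi$ and $x$.

Every $\wedge$-node of the Rabin tree has one child. By Lemma 5, Steven therefore wins exactly when $\Psi(\pi,x)=1$ for some $\pi$.

*Proof for general $\mathcal F$.* We first recover the branch from the inputs $z_X$. Suppose that $C$ lies on $\beta$ and is followed by $A$. The last label of $\beta$ containing $A$ is $A$ itself. For any other child $A'$ of $C$, the last label containing $A'$ is $C$, because $A'\not\subseteq A$. So $A$ is the unique child with $\beta(A)=1$ if $C\notin\mathcal F$, and the unique child with $\beta(A)=0$ if $C\in\mathcal F$.

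The following gates therefore indicate which nodes and edges of the DAG lie on $\beta$. Here $A'$ ranges over the children of $C$.
$$p_\Gamma=1,\qquad p_A=\bigvee_{C\text{ parent of }A}p_{C,A},\qquad
p_{C,A}=\begin{cases}p_C\wedge z_A&\text{if }C\notin\mathcal F,\\ p_C\wedge\bigwedge_{A'\ne A}z_{A'}&\text{if }C\in\mathcal F.\end{cases}$$
Their negations are also computed monotonically:
$$\bar p_\Gamma=0,\qquad\bar p_A=\bigwedge_{C\text{ parent of }A}\bar p_{C,A},\qquad\bar p_{C,A}=\bar p_C\vee\bigvee_{A'\ne A}p_{C,A'}.$$
This takes $O(\Delta)$ gates.

At each $\wedge$-node of the DAG, select a child with the largest value of $\mu$. Call a branch *heavy* if it takes the selected child at every $\wedge$-node.

Order the children of each $\vee$-node. Give the edge to a child an offset equal to the sum of $\mu$ over the earlier children, and give all other edges offset 0. By induction on the DAG, the sum of the offsets along a branch maps the heavy branches bijectively to $\{0,\dots,\mu(\mathcal F)-1\}$.

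Let $y(\beta)$ be this sum modulo $2^N$. It is computed from the $p_{C,A}$ with $O(N\Delta)$ gates. Dual-rail simulation gives a monotone circuit with
$$\Psi(\beta,x)=[\beta\text{ is not heavy}]\ \vee\ \Phi(y(\beta),x).$$
In the formula of Lemma 5, every unselected child of an $\wedge$-node now has value 1. So the root is the disjunction of $\Phi(y(\beta),x)$ over the heavy branches, and every $y$ occurs. ∎

For Rabin games with $k\ge2$, dead ends can be avoided while keeping the hub property. Use $z_{12}\wedge z_{21}$ and $z_{12}\vee z_{21}$ as the constants 0 and 1, and give each $x_i$ a permanent edge to the former.

## 5. Proof of Theorem 1

The following equivalence is due to Abrahamson, Downey and Fellows [ADF]; see also [FG]. We recall the proof.

**Lemma 7.** $\mathrm{FPT}=\mathrm{W[P]}$ if and only if Circuit SAT can be solved in time $2^{o(N)}s^{O(1)}$.

*Proof.* Suppose Circuit SAT takes time $2^{g(N)}s^{O(1)}$ with $g(N)=o(N)$. To look for an assignment with $\kappa\le s$ ones, name their positions with $N=\kappa\lceil\log s\rceil$ bits. This gives a Circuit SAT instance of size $s^{O(1)}$. Either $g(N)\le N/\kappa$, in which case $2^{g(N)}\le2s$, or $N$ is bounded in terms of $\kappa$. So the total time is $f(\kappa)s^{O(1)}$.

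Conversely, split the $N$ inputs into $\kappa$ nearly equal blocks, and introduce one variable for each assignment to each block. Require a true variable in every block and exactly $\kappa$ true variables in total, and decode the original inputs from them. If $\mathrm{FPT}=\mathrm{W[P]}$, this instance is solved in time $f(\kappa)(2^{N/\kappa}s)^{O(1)}$. Run the algorithm for all $\kappa\le N$ in parallel and stop at the first answer. This takes time $2^{o(N)}s^{O(1)}$. ∎

The reduction in Theorem 1 is Proposition 6 with no inputs $x$. Given $N\ge1$, take the least $k$ with $k!\ge2^N$. Then
$$\sqrt N\le k\le N+1,\qquad k!\le(N+1)2^N,\qquad k\log k=\Theta(N),\qquad n=s^{O(1)}.$$
The algorithms assumed in (a), (b) and (c) thus solve Circuit SAT in the respective times
$$2^{o(N)}s^{O(1)},\qquad2^{(1-\varepsilon)N}s^{O(1)},\qquad2^Ns^{O(1)}/N^{\omega(1)}.$$

Part (a) follows from Lemma 7, and (b) is immediate. Part (c) follows from Williams's theorem [Wil]: if for some superpolynomial $\sigma$ and every $c$, satisfiability of circuits with $N$ inputs and $N^c$ gates is decidable in time $2^N\operatorname{poly}(N^c)/\sigma(N)$, then $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$.

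For the converses, consider any Rabin hub game. By Lemma 5, Steven wins exactly when he wins the $\pi$-round for some linear order $\pi$. Given $\pi$, the $\pi$-round is solved in polynomial time by backward induction. A position need only record the current vertex and, among the colours seen so far, the one removed earliest along $\pi$.

Specifying $\pi$ by its rank therefore reduces the game to Circuit SAT with $\lceil\log k!\rceil$ inputs and size $(n+k)^{O(1)}$. Together with Lemma 7, this proves the converses of (a) and (b) for hub games. ∎

## 6. The monotone lower bounds

We use Andreev's polynomial function [And, AB]. We need the leading constant in the exponent of its monotone complexity, so we include a proof. It is the symmetric approximation method of Berg and Ulfberg [BU] and Jukna [Juk].

**Lemma 8.** Let $q\ge4$ be a power of two, and let $r\ge1$ be an integer with $2r^2\ln q\le\sqrt q$. On the variables $x_{u,v}$, for $u,v\in\mathbb F_q$, define
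$$f(x)=\bigvee_{P}\ \bigwedge_{u\in\mathbb F_q}x_{u,P(u)},$$
where $P$ ranges over the polynomials of degree less than $r$. Every monotone circuit for $f$ has at least $\frac12\left(\frac{q}{2r}\right)^r$ gates.

*Proof.* Put $t=2r$. Call a monotone DNF *small* if its terms have at most $r$ variables. Call a monotone CNF *small* if its clauses have at most $t$ variables.

*Switching.* For every small CNF $K$ there are a small DNF $D\le K$ and at most $t^r$ *error terms*, each with exactly $r$ variables, such that $D=K$ on every input that satisfies no error term.

To see this, grow a tree of terms from the empty term. A term with $r$ variables becomes an error term. A shorter term that meets all clauses of $K$ is put into $D$. Any other term misses some clause, and we branch by adding one variable of that clause. An input satisfying $K$ satisfies all terms along some path that ends in $D$ or in an error term. This proves the claim.

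Dually, for every small DNF $D$ there are a small CNF $K\ge D$ and at most $r^t$ *error clauses*, each with exactly $t$ variables, such that $K=D$ on every input that satisfies all error clauses.

*Approximating the circuit.* Take a circuit for $f$ with $S$ gates. We may assume it has no constants. Assign to each variable and gate $g$ a small DNF $D_g$ and a small CNF $K_g$ with $D_g\le K_g$:

- For a variable, both are the variable itself.
- For $g=g'\wedge g''$, put $K_g=K_{g'}\wedge K_{g''}$ and obtain $D_g$ by switching.
- For $g=g'\vee g''$, put $D_g=D_{g'}\vee D_{g''}$ and obtain $K_g$ by switching.

In total there are at most $St^r$ error terms and at most $Sr^t$ error clauses.

On an input that satisfies no error term, $g\le D_g$ for all $g$, by induction. This is immediate at an $\vee$-gate. At an $\wedge$-gate we have $g\le D_{g'}\wedge D_{g''}\le K_g=D_g$. Dually, on an input that satisfies all error clauses, $K_g\le g$ for all $g$. Let $K$ be the CNF at the output.

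*Case 1: $K$ has no clause.* Then $K\equiv1$, so every zero of $f$ falsifies an error clause. Set each variable to 0 independently with probability $\theta=2r\ln q/q$, and to 1 otherwise. Then
$$\Pr[f=1]\le q^r(1-\theta)^q\le q^{-r}\le\tfrac12.$$
Since $r\theta\le q^{-1/2}$, a union bound gives $\frac12\le S(r\theta)^t\le Sq^{-r}$. Hence $S\ge q^r/2$.

*Case 2: $K$ has a clause $I$.* Consider the $q^r$ inputs that are indicator vectors of graphs of polynomials of degree less than $r$. Each has $f=1$, so it satisfies $I$ or an error term. At most $tq^{r-1}\le q^r/2$ of them satisfy $I$, because $t\le\sqrt q\le q/2$. By interpolation, each error term is satisfied by at most one of them. Hence $St^r\ge q^r/2$. ∎

Now let $\mathcal F$ be any condition, and put $\lambda=\log\mu(\mathcal F)$. Suppose that $q=2^\ell$ and $r$ satisfy the hypothesis of Lemma 8, and that $N=\ell r\le\lambda$. Let $y\in\{0,1\}^N$ list the coefficients of a polynomial $P_y$. The circuit
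$$\Phi(y,x)=\bigwedge_{u,v}\bigl([P_y(u)\ne v]\vee x_{u,v}\bigr)$$
is positive in $x$, has size $q^2N^{O(1)}$, and satisfies $f(x)=\bigvee_y\Phi(y,x)$.

In the game of Proposition 6, each $x_{u,v}$ controls exactly one of Steven's edges. Fixing all other edge variables restricts the function "Steven wins" to $f$. Therefore
$$M(\mathcal F,n)\ge\tfrac12\left(\tfrac{q}{2r}\right)^r\quad\text{for some }n\le q^2\lambda^{O(1)}+O(\lambda\Delta).\tag{2}$$
For $\mathcal R_k$, the last term can be replaced by $k^{O(1)}$.

Choose $r=\lfloor\sqrt\lambda\rfloor$ and $\ell=\lfloor\lambda/r\rfloor$. For large $\lambda$ the hypothesis of Lemma 8 holds, and $q^r\ge\mu/2^r$. So (2) gives
$$M(\mathcal F,n)\ge\mu/2^{O(\sqrt\lambda\log\lambda)}\quad\text{for some }n\le2^{O(\sqrt\lambda)}+O(\lambda\Delta).\tag{3}$$

**Proof of Theorem 2(b).** Apply (3) with $\lambda=\log k!$ and with the last term replaced by $k^{O(1)}$. Both $n$ and the factor lost from $k!$ are $2^{o(k)}$. This rules out size $k!(1-\varepsilon)^kn^{O(1)}$. ∎

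**Proof of Theorem 2(c).** Let $\lambda=\log k!$ and $c=\max(4,2/\varepsilon)$. Choose $\ell=\lceil c\log\lambda\rceil$ and $r=\lfloor\lambda/\ell\rfloor$, so that $\lambda^c\le q\le2\lambda^c$. For large $k$,
$$2r^2\ln q\le\lambda^2\le\sqrt q\qquad\text{and}\qquad2r\le\lambda\le q^{\varepsilon/2}.$$
Since $q^r\ge k!/q$, the bound (2) is at least $\frac12(k!/q)^{1-\varepsilon/2}$, which exceeds $k!^{1-\varepsilon}$ for large $k$. The game has $k^{O(1/\varepsilon)}$ vertices. ∎

## 7. The matching upper bound

We prove Theorem 3(a). Theorem 2(a) is the case $L=k!$ and $h=2k$, after adjusting $\varepsilon$. The algorithm is Zielonka's recursion with bounds on the sizes of dominions, following [LPSW, ANP, HJP].

### Dominions

For $A\subseteq B\subseteq V$, let $G[A,B]$ be the game that stops with a win for Steven when the token is in $A$, and stops with a win for Audrey when the token is outside $B$.

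A *dominion* of a player in $G[A,B]$ is a set $D\subseteq B\setminus A$ such that, from every vertex of $D$, that player can win while keeping the token in $D$ until the play stops. The empty set is a dominion. Using the same strategies gives the following fact.

> $(*)$ Let $D$ be a dominion of player $P$. Suppose that more vertices are made stopping vertices, and that all new stopping vertices in $D$ are wins for $P$. Then the rest of $D$ is a dominion of $P$ in the new game.

Let $\operatorname{Pre}(A)$ consist of Steven's vertices with some successor in $A$ and Audrey's vertices with all successors in $A$. Membership of $u$ is expressed by $\bigvee_{u'}(e_{uu'}\wedge[u'\in A])$ in the first case and by $\bigwedge_{u'}(e_{uu'}\vee[u'\in A])$ in the second. So $\operatorname{Pre}$ has monotone circuits of size $O(n^2)$.

For a node $w$ of the Zielonka tree, let $V_w$ be the set of vertices whose colours all lie in $C_w$. This set does not depend on the edges.

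### The recursion

We define a set $R_v^{i,j}(A,B)$ for each tree node $v$, integers $i,j\ge0$, and sets $A\subseteq B$ with $B\setminus A\subseteq V_v$.

Suppose $C_v\notin\mathcal F$. If $v$ is a leaf, repeat $A\leftarrow A\cup(B\cap\operatorname{Pre}(A))$ a total of $n$ times and return $A$. If $v$ is an inner node and $i=0$, return $A$. Otherwise compute
$$\begin{aligned}
A_1&=R_v^{i-1,j}(A,B),\\
A_1^+&=A_1\cup(B\cap\operatorname{Pre}(A_1)),\\
A_2&=\bigcup_{w\text{ child of }v}R_w^{i,j}\bigl(A_1^+,\ A_1^+\cup(B\cap V_w)\bigr),
\end{aligned}$$
and return $R_v^{i-1,j}(A_2,B)$.

The case $C_v\in\mathcal F$ is dual. If $v$ is a leaf, repeat $B\leftarrow B\cap(A\cup\operatorname{Pre}(B))$ a total of $n$ times and return $B$. If $v$ is an inner node and $j=0$, return $B$. Otherwise compute
$$\begin{aligned}
B_1&=R_v^{i,j-1}(A,B),\\
B_1^-&=B_1\cap(A\cup\operatorname{Pre}(B_1)),\\
B_2&=\bigcap_{w\text{ child of }v}R_w^{i,j}\bigl(A\cup(B_1^-\setminus V_w),\ B_1^-\bigr),
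\end{aligned}$$
and return $R_v^{i,j-1}(A,B_2)$.

The result always lies between $A$ and $B$. All operations are monotone, and the pattern of calls does not depend on the edges. So the recursion unfolds into a monotone circuit.

**Lemma 9.** The set $R_v^{i,j}(A,B)$ contains every dominion of Steven in $G[A,B]$ with fewer than $2^i$ vertices. It is disjoint from every dominion of Audrey in $G[A,B]$ with fewer than $2^j$ vertices.

*Proof.* We use induction on $i+j$ plus the height of $v$. By duality, assume $C_v\notin\mathcal F$. At a leaf, Audrey wins all infinite plays, so the iteration computes Steven's winning region exactly. At an inner node the case $i=0$ is trivial. So let $v$ be an inner node and $i\ge1$.

*Audrey's dominions.* Let $E$ be one with $|E|<2^j$. By induction, $E$ is disjoint from $A_1$. By $(*)$, it is a dominion in $G[A_1,B]$, and so it is also disjoint from $\operatorname{Pre}(A_1)$.

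By $(*)$ again, $E\cap V_w$ is a dominion of Audrey in the game passed to the child $w$. The result of that call avoids $E\cap V_w$ by induction. It avoids $E\setminus V_w$ because it lies in $A_1^+\cup V_w$. Hence $E\cap A_2=\emptyset$. Applying $(*)$ and induction to the last call finishes this part.

*Steven's dominions.* Let $D$ be one with $|D|<2^i$. Among the dominions of Steven contained in $D$ that have fewer than $2^{i-1}$ vertices, choose a maximal one, $D_1$. By induction, $D_1\subseteq A_1$, so we may assume $D_1\ne D$. Put
$$S=A\cup D_1,\qquad S^+=S\cup(D\cap\operatorname{Pre}(S)).$$
For each child $w$, let $U_w\supseteq S^+$ be Steven's winning region in $G[S^+,S^+\cup(D\cap V_w)]$.

We claim that $U_w\ne S$ for some $w$. Suppose not. Then $S^+=S$, and by determinacy Audrey wins each of these games from every vertex outside $S$.

She can then play $G[S,A\cup D]$ from $D\setminus D_1$ by going through the children cyclically. For the current child $w$, she follows her winning strategy until the token is outside $V_w$. If the play has not stopped, the token is in $D\setminus D_1$ and hence outside $\operatorname{Pre}(S)$. She ensures that the next move avoids $S$, and passes to the next child.

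If she switches finitely often, she wins. If she switches infinitely often, the set of colours seen infinitely often lies in $C_v$ and in no child's label, so she wins again. This contradicts the fact that $D$ is a dominion of Steven, and proves the claim.

Fix $w$ with $U_w\ne S$, and put $D_2=U_w\setminus A$. This is a dominion of Steven in $G[A,B]$. He follows his winning strategy, which stays in $U_w$. If the token reaches $S^+$, he forces it into $S$ in at most one move and continues with his strategy for $D_1$. Since $D_1\subsetneq D_2\subseteq D$, maximality gives $|D_2|\ge2^{i-1}$.

We have $S^+\subseteq A_1^+$. So the winning strategy on $U_w$ shows that $U_w\setminus A_1^+\subseteq D\cap V_w$ is a dominion of Steven in the game passed to $w$. It has fewer than $2^i$ vertices, so induction gives $U_w\subseteq A_2$.

It follows that $|D\setminus A_2|<2^{i-1}$. By $(*)$ and induction, the last call returns a superset of $D$. ∎

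### The size of the circuit

Put $\ell=\lfloor\log n\rfloor+1$. Both winning regions of $G$ are dominions with fewer than $2^\ell$ vertices. By Lemma 9, $R_{\mathrm{root}}^{\ell,\ell}(\emptyset,V)$ is Steven's winning region.

A recursive call is determined by its tree node and by a word over the letters "first call", "child call" and "last call". The number of child calls in the word is the depth of the node, and there are at most $2\ell$ other letters. The tree has at most $(h+1)L$ nodes. So the number of calls is at most
$$(h+1)L\cdot2^{2\ell+1}\binom{h+2\ell}{h}.$$

Each call costs $O(n^3)$ gates, if the work for a child is charged to the child's call. The inequality $\binom{h+2\ell}{h}\xi^h(1-\xi)^{2\ell}\le1$, with $\xi=1/(1+\varepsilon)$, gives
$$\binom{h+2\ell}{h}\le(1+\varepsilon)^h(1+1/\varepsilon)^{2\ell}.$$
The factor $h+1$ is absorbed by adjusting $\varepsilon$, so the total size is $L(1+\varepsilon)^hn^{O_\varepsilon(1)}$. Running the recursion directly gives the algorithm. This proves Theorem 3(a). ∎

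## 8. Other winning conditions

**Proof of Theorem 3(b).** Given a circuit with $N$ inputs, compute the DAGs in order until the first $j$ with $\mu_j\ge2^N$. Since $\mu_{j-1}<2^N$ for large $N$, we have $\mu_j=2^{N+o(N)}$. This step and the reduction of Proposition 6 take time $2^{o(N)}s^{O(1)}$.

The two hypothetical algorithms would thus solve Circuit SAT in time $2^{o(N)}s^{O(1)}$ and $2^{(1-\varepsilon+o(1))N}s^{O(1)}$, respectively. With Lemma 7, this proves the first two statements.

Finally, (3) gives $M(\mathcal F_j,n)\ge\mu_j^{1-o(1)}$ for some $n=\mu_j^{o(1)}$. This proves the third. ∎

**Proof of Corollary 4.** Rabin games are covered by Theorems 1 and 2. Streett games follow by exchanging the players.

*Muller games.* Every condition on $k$ colours has $h\le k$ and $L\le k!$ [DJW]. Its DAG is computable in time $2^{O(k)}$. So Theorem 3(a) gives the upper bound.

For the lower bounds, let $k\ge4$ and $r=\lceil\log k\rceil$, and put
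$$\mathcal F_k=\{C:\ k-|C|\equiv-1\pmod r\}.$$
A label of size $a=k-ir\ge r$ is an $\vee$-node. Its $\binom a{r-1}$ children each remove $r-1$ colours, and their children remove one more. Since
$$\binom a{r-1}\ge\frac{a!}{(a-r)!\,k\,r^r},$$
we obtain
$$\mu(\mathcal F_k)\ge\prod_{i=0}^{\lfloor k/r\rfloor-1}\binom{k-ir}{r-1}\ge\frac{k!}{r!\,k^{k/r}\,r^k}=\frac{k!}{2^{O(k\log\log k)}}.$$
Thus $\mu(\mathcal F_k)=k!^{1-o(1)}$. The DAG and the explicit list of sets in $\mathcal F_k$ are computable in time $2^{O(k)}=k!^{o(1)}$, so Theorem 3(b) applies.

*Multidimensional parity games.* Use the colours $(i,a)$ with $1\le i\le d$ and $2\le a\le2p+1$. A set of colours favours Steven if its largest priority in some coordinate is even, where an empty coordinate counts as priority 1. Replacing the colour set of each vertex by its vector of largest priorities gives the usual form of these games and does not change the winner.

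The labels of the tree have the form $\{(i,a):a\le t_i\}$, for vectors $t$ with at most one even entry. If all entries are odd, each child lowers one entry $t_i>1$ by one. If one entry is even, the unique child lowers that entry by one. Hence
$$\mu=L=\frac{(dp)!}{p!^{\,d}},\qquad h=2dp,\qquad\Delta=O\bigl(d(p+1)^d\bigr).$$

If one of $d,p$ is fixed and the other grows, then $\log L\sim dp\log d$ and $h=O(\log L)$, and the DAG is computable in time $L^{o(1)}$. Both parts of Theorem 3 apply. ∎

**Two dimensions.** For two-dimensional parity games with $K$ priorities, Corollary 4 gives time $(2+\varepsilon)^Kn^{O_\varepsilon(1)}$, and the base 2 is optimal under Circuit-SETH. The last corollary of [CPPST] asserts under ETH that these games have no $2^{o(K\log K)}n^{O(1)}$ algorithm. The upper bound shows that this conclusion is false. The colouring suggested there gives every literal vertex an even second coordinate, so it does not constrain Steven. The main theorem of [CPPST] does not use that corollary.

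## 9. What remains open

The equivalences in Theorem 1 are proved only for hub games. We do not know whether $\mathrm{FPT}=\mathrm{W[P]}$ yields a $2^{o(k\log k)}n^{O(1)}$ algorithm on all arenas. For a general Muller condition, the bounds $\mu$ and $L$ in Theorem 3 can differ quadratically, although they agree to first order in the exponent for the conditions used in Corollary 4.
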